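\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\sepgon}{sepgon}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\divi}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{problem}{Problem}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}

\title{Polygon inequalities for separating $(M-2)$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

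\begin{abstract}
Coppens partitioned the Teichm\"uller space $T_g$ of separating $(M-2)$-curves by special type and by separating gonality, and he found a closure relation between the two partitions. We determine both partitions simultaneously, up to diffeomorphism, for every $g\geq 4$: in suitable global coordinates they are given by the inequalities expressing that $g-1$ numbers are the side lengths of a polygon. We also compute the separating semigroup of every such curve and the local structure of its space of separating pencils of degree $g-1$. Finally we solve, for all non-hyperelliptic separating curves, the problem on pencils of degree $g$ from which special type arose.
\end{abstract}

\begin{subject}
14H51; 14P25; 30F60
\end{subject}

\begin{keywords}
real curve, special type, separating gonality, separating semigroup, theta characteristic, Teichm\"uller space
\end{keywords}

\section{Introduction}

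Real curves are assumed to be smooth, projective and geometrically irreducible, and to have real points. Morphisms are defined over $\R$. For a real curve $X$ of genus $g$ we write $C_1,\dots,C_s$ for the components of $X(\R)$. Modulo $2$, all real fibers of a morphism $f:X\to\PP^1$ have the same degree on $C_i$, called the parity of $f$ on $C_i$. Coppens and Martens \cite{CM} studied the following question.

\begin{problem}
Given $k$ and $S\subset\{1,\dots,s\}$ with $|S|\equiv k\pmod 2$, is there a morphism $f:X\to\PP^1$ of degree $k$ with odd parity on $C_i$ for $i\in S$ and with $f(C_j)\neq\PP^1(\R)$ for $j\notin S$?
\end{problem}

They showed that the answer is yes for $k=g+1$, and also for $k=g$ when $X$ is neither hyperelliptic nor separating. Here \emph{separating} means that $X(\C)\setminus X(\R)$ is disconnected. In \cite{Co2} Coppens found exceptions for $k=g$ among the separating $(M-2)$-curves, those with $s=g-1$. We call a component $C_j$ of such a curve \emph{special} if the answer is no for $k=g$ and $S=\{1,\dots,s\}\setminus\{j\}$. The curve is \emph{of special type} if it has a special component.

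A morphism is \emph{separating} if $f^{-1}(\PP^1(\R))=X(\R)$, and $\sepgon(X)$ is the least degree of such a morphism. For a separating $(M-2)$-curve it equals $g-1$ or $g$ \cite{Ga}, and both values occur \cite{Co1}. Thus the Teichm\"uller space $T_g$ of these curves has two partitions,
\[
T_g=T_{g,s}\sqcup T_{g,ns}=T_{g,g}\sqcup T_{g,g-1},
\]
the first into special and non-special type, the second by separating gonality. Let $g\geq4$. The main results of \cite{Co2} say that these four sets are non-empty, that $T_{g,s}$ is closed, and that
\begin{equation}\label{coppens}
\overline{T_{g,ns}}=T_{g,g-1}.
\end{equation}
It is also shown there that $T_{g,s}\cap T_{g,g-1}$ is non-empty, and that on its curves the separating pencils of degree $g-1$ are half-canonical, hence finite in number.

Much of the later work concerns the \emph{separating semigroup} $\Sep(X)\subset\N^s$ of Kummer and Shaw \cite{KS}, where $\N=\{1,2,\dots\}$. It consists of the vectors $(\deg f|_{C_i})_i$ with $f$ separating. Orevkov computed it in genus $3$ and $4$ \cite{Or1,Or3}, in the latter case using the rigid isotopy classification of sextics on quadrics. Magin and Orevkov computed it for plane quintics (see \cite{MO}). For $(M-2)$-curves of arbitrary genus Manzaroli \cite{Ma} showed that it contains certain orthants, such as $(4,3,\dots,3)+\N^{g-1}$. Mikhalkin and Orevkov \cite{MO} proved that every complete separating pencil of degree $g$ gives rise to an orthant.

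Our main result, Theorem \ref{main}, replaces \eqref{coppens} by a complete description of the two partitions. Let $\Delta$ be the open simplex of all $m\in\R_{>0}^{g-1}$ with $\sum m_i=1$. For every $g\geq4$ we construct a diffeomorphism $T_g\cong\R^{2g-1}\times\Delta$ under which
\begin{align*}
C_k\text{ is special}&\iff m_k\geq\sum_{i\neq k}m_i,\\
\sepgon(X)=g-1&\iff m_k\leq\sum_{i\neq k}m_i\ \text{ for all }k.
\end{align*}
This contains \eqref{coppens} and also gives $\overline{T_{g,g}}=T_{g,s}$. It shows that $T_{g,ns}$ is a cell, that $T_{g,g}$ consists of exactly $g-1$ cells, and that $T_{g,s}\cap T_{g,g-1}$ consists of $g-1$ disjoint smooth hypersurfaces, each of them a cell.

Theorem \ref{curves} describes the individual curves. There is at most one special component. A curve in $T_{g,s}\cap T_{g,g-1}$ has exactly one separating pencil of degree $g-1$. On every curve in $T_{g,ns}$ these pencils form a space of pure dimension $g-4$, whose singularities we determine. Up to renumbering the components, exactly three separating semigroups occur in each genus $g\geq4$. For $g=4$ they are those found in \cite{Or3}.

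In Theorem \ref{alltypes} we drop the assumption $s=g-1$ and solve the Problem with $k=g$ for all non-hyperelliptic separating curves. Apart from an obvious obstruction on $M$-curves, special components of $(M-2)$-curves are the only exceptions.

The proofs rest on a division of the sets of components into short, long and balanced ones, defined by signs of holomorphic differentials (Section \ref{sets}). The words short and long are borrowed from the theory of polygon spaces \cite{KM,FS}. We then present one half of the curve as a flat torus with parallel slits and show that the division depends monotonically on the lengths of the slits. The results of \cite{Co2} and \cite{Ga} are not used.

\section{Preliminaries and notations}

Let $X$ be a separating real curve, $K$ its canonical class, and $\Sigma$ the closure of one component of $X(\C)\setminus X(\R)$. If $\Sigma$ has genus $p$, then $g=2p+s-1$. So $p=0$ for $M$-curves and $p=1$ for $(M-2)$-curves. We orient $X(\R)$ as the boundary of $\Sigma$. For $I\subset\{1,\dots,s\}$ we write $I^c$ for the complement and $C_I=\bigcup_{i\in I}C_i$. We call $I$ \emph{proper} if $I$ and $I^c$ are non-empty.

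Let $V$ be the $g$-dimensional real vector space of real holomorphic differentials. Fix a smooth positive $1$-form $\mu$ on $X(\R)$. For $\omega\in V$ and $P\in X(\R)$ let $\omega(P)$ be the value of $\omega/\mu$ at $P$; its sign does not depend on $\mu$. Let $e_P\in V^*$ be the functional $\omega\mapsto\omega(P)$. A non-zero $\omega\in V$ has an even number of zeros on each $C_i$, counted with multiplicity. By Stokes' theorem $\int_{X(\R)}\omega=0$.

For $c\in\R^s$ let $h_c$ be the harmonic function on $\Sigma$ equal to $c_i$ on $C_i$. The holomorphic differential $\eta_c={*dh_c}-\sqrt{-1}\,dh_c$ restricts on the boundary to the outward normal derivative $\partial_nh_c$ times arc length. By reflection it extends to an element of $V$. If $c$ is the indicator vector of $I$ we write $\eta_I$. Put
\[
V_0=\{\eta_c:c\in\R^s\},\qquad V_1=\Big\{\omega\in V:\int_{C_i}\omega=0\text{ for all }i\Big\}.
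\]
The next two lemmas are classical in substance. Compare \cite[\S4]{Vi} and \cite[\S2]{Ku} for the first, and \cite{Ah} and \cite[Theorem 3.2]{Or2} for the second.

\begin{lemma}\label{hopf}
If $c$ is not constant, then $\eta_c>0$ on every $C_i$ with $c_i$ maximal and $\eta_c<0$ on every $C_i$ with $c_i$ minimal. Moreover $V=V_0\oplus V_1$, $\dim V_0=s-1$ and $\dim V_1=2p$.
\end{lemma}

\begin{proof}
The first statement is Hopf's boundary lemma. It implies $\dim V_0=s-1$ and $V_0\cap V_1=0$. The $s$ integrals defining $V_1$ have sum zero, so $V_1$ has codimension at most $s-1$.
\end{proof}

\begin{lemma}\label{relation}
Distinct real points $P_1,\dots,P_n$ $(n\geq1)$ form a fiber of a separating morphism if and only if $\sum\pi_je_{P_j}=0$ for some positive numbers $\pi_j$.
\end{lemma}

\begin{proof}
Let $x_j$ be a real holomorphic coordinate centered at $P_j$ with $dx_j=\mu$ at $P_j$. Normalize a separating morphism $f$ so that the given fiber lies over $\infty$ and the interior of $\Sigma$ maps to the upper half plane. Then $f$ is unramified and increasing along $X(\R)$, so its principal parts are $-\pi_j/x_j$ with $\pi_j>0$. The residue theorem for $f\omega$ gives the relation.

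Conversely, the relation is the condition for the existence of a meromorphic function $f$ with these principal parts and no other poles. After averaging with its conjugate, $f$ is real. The harmonic function $\operatorname{Im}f$ on the interior of $\Sigma$ has non-negative lower limit at each boundary point. Hence it is positive, and $f$ is separating.
\end{proof}

Suppose $X$ is not hyperelliptic. The general position theorem \cite[III.1]{ACGH} says that a general canonical divisor consists of $2g-2$ distinct points, any $g-1$ of which are linearly independent on the canonical curve. In particular $|K-E|$ is a base point free pencil for a general effective divisor $E$ of degree $g-2$. Open subsets of $V$ and products of real arcs are Zariski dense, so such general choices can be made inside them.

\section{Short, long and balanced sets of components}\label{sets}

In Sections \ref{sets}--\ref{shape}, $X$ is a separating $(M-2)$-curve of genus $g\geq4$. Thus $s=g-1\geq3$, $\deg K=2s$ and $\dim V/V_0=2$. The curve is not hyperelliptic, because a separating hyperelliptic curve has $s\leq2$ or $s=g+1$ \cite[\S6]{GH}.

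We regard the points of $\Pi=C_1\times\dots\times C_s$ as divisors $D=P_1+\dots+P_s$. They are exactly the effective real divisors of degree $g-1$ having odd degree on every component.

\begin{lemma}\label{Phi}
Let $D\in\Pi$.
\begin{enumerate}
\item The map $V_0\oplus\R\to\R^s$, $(\eta,\lambda)\mapsto(\eta(P_i)-\lambda)_i$, is bijective.
\item There are unique numbers $\pi_i(D)$ with sum $1$ such that $\Phi(D)=\sum\pi_i(D)e_{P_i}$ vanishes on $V_0$. They are positive and depend smoothly on $D$.
\item If $\Phi(D)\neq0$, then $h^0(D)=1$. If $\Phi(D)=0$, then $h^0(D)=2$ and $D$ is a fiber of a separating morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{hopf} a non-zero $\eta\in V_0$ takes both signs on $D$. So the map in (1) is injective, hence bijective. The image of $V_0$ is then a hyperplane not containing $(1,\dots,1)$, which gives existence, uniqueness and smoothness in (2). The set $A=\{i:\pi_i>0\}$ is non-empty. If it were proper we would have $\sum\pi_i\eta_A(P_i)>0$. So all $\pi_i$ are positive.

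By Riemann--Roch, $h^0(D)-1$ is the dimension of the space of linear relations among the $e_{P_i}$. Restriction to $V_0$ shows that each relation is a multiple of $(\pi_i(D))_i$. Now (3) follows from Lemma \ref{relation}.
\end{proof}

We obtain a smooth map $\Phi:\Pi\to(V/V_0)^*\cong\R^2$. Its components are the functions $\Phi_\omega(D)=\sum\pi_i(D)\omega(P_i)$, $\omega\in V$. If $\omega\neq0$ vanishes on $D$, then in local coordinates $x_i$ on the $C_i$ we have $d_D\Phi_\omega=\sum\pi_i(D)\omega'(P_i)\,dx_i$. For such $\omega$, therefore,
\begin{equation}\label{critical}
d_D\Phi_\omega=0\iff\divi\omega=2D.
\end{equation}

The following parity statement belongs to the classical theory of real theta characteristics (cf.\ \cite[\S5]{GH}). We include a proof.

\begin{lemma}\label{even}
If $D\in\Pi$ and $2D\sim K$, then $h^0(D)=2$.
\end{lemma}

\begin{proof}
Take $\omega\in V$ with divisor $2D$. For a smooth simple closed curve $\gamma$ avoiding $D$, let $\ind\gamma$ be the winding number of $\omega(\dot\gamma)$ around $0$. By \cite{Jo} and \cite[\S3]{KZ}, the rule $q(\gamma)=\ind\gamma+1\bmod2$ defines a quadratic refinement of the intersection form on $H_1(X(\C),\Z/2)$, and its Arf invariant is $h^0(D)\bmod 2$.

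Push $C_i$ slightly into $\Sigma$. This curve and its conjugate have opposite indices. By the argument principle the indices differ by $2$, so they are $\pm1$ and $q(C_i)=0$.

Let $\gamma_1,\gamma_2$ be simple closed curves inside $\Sigma$ crossing once. Since $q$ is invariant under conjugation, the orthogonal planes $\langle\gamma_1,\gamma_2\rangle$ and $\langle\bar\gamma_1,\bar\gamma_2\rangle$ have the same Arf invariant. The orthogonal complement of their sum has dimension $2s-2$, and $C_1,\dots,C_{s-1}$ span a Lagrangian subspace of it on which $q=0$. So $h^0(D)$ is even, and Lemma \ref{Phi} gives $h^0(D)=2$.
\end{proof}

\begin{definition}\label{def}
A proper subset $I\subset\{1,\dots,s\}$ is
\begin{itemize}
\item \emph{short} if some $\omega\in V$ is positive everywhere on $C_I$ and positive at some point of each other component;
\item \emph{long} if $I^c$ is short;
\item \emph{balanced} if some $\omega\in V$ has divisor $2D$ with $D\in\Pi$, and satisfies $\omega\geq0$ on $C_I$ and $\omega\leq0$ on $C_{I^c}$.
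\end{itemize}
\end{definition}

\begin{proposition}\label{trichotomy}
Each proper $I$ has exactly one of these three properties. If $I$ is balanced, the divisors $D$ occurring in the definition form a single pencil $\vartheta_I=\vartheta_{I^c}$.
\end{proposition}

\begin{proof}
For $\omega\in V$ put $\nu_i(\omega)=\min_{C_i}\omega$ if $i\in I$, and $\nu_i(\omega)=\max_{C_i}\omega$ if $i\notin I$. Call $\omega$ \emph{level} if all $\nu_i(\omega)$ are equal. (This is akin to the common supporting hyperplanes of \cite[\S3]{Ku}.)

The function $\min_i\nu_i$ is Lipschitz and positively homogeneous, and it is negative on $V_0\setminus\{0\}$ by Lemma \ref{hopf}. So it tends to $-\infty$ at infinity on each coset $\xi\in V/V_0$, and
\[
\Lambda_I(\xi)=\max_{\omega\in\xi}\ \min_i\nu_i(\omega)
\]
defines a continuous function on $V/V_0$ with $\Lambda_I(0)=0$.

A maximizing $\omega$ is level. Otherwise the set $A$ of indices with $\nu_i(\omega)$ minimal is proper, and adding a small positive multiple of $\eta_A$ increases the minimum. A coset contains only one level element. Indeed, if $\omega_1-\omega_2\in V_0\setminus\{0\}$, then by Lemma \ref{hopf} the difference $\nu_i(\omega_1)-\nu_i(\omega_2)$ is positive for one index and negative for another.

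A differential $\omega$ is level for $I$ if and only if $-\omega$ is level for $I^c$, so $\Lambda_{I^c}(-\xi)=-\Lambda_I(\xi)$. Hence $I$ is short if and only if $\Lambda_I$ takes a positive value, and long if and only if it takes a negative value. A non-zero $\omega$ with all $\nu_i(\omega)=0$ has a multiple zero on each component. Its divisor is then $2D$ with $D\in\Pi$, and $\omega\notin V_0$. Hence $I$ is balanced if and only if $\Lambda_I(\xi)=0$ for some $\xi\neq0$.

If $I$ is not balanced, $\Lambda_I$ has constant sign on the connected set $(V/V_0)\setminus\{0\}$. So $I$ is short or long, and not both.

Let $I$ be balanced, with $\omega$ and $D$ as in the definition. By Lemmas \ref{even} and \ref{Phi} there is a separating function $f$ with polar divisor $D$. The differentials $(x+yf)^2\omega$, for $(x:y)\in\PP^1(\R)$, are pairwise non-proportional and have all $\nu_i=0$. By uniqueness of level elements, their classes span distinct rays of $V/V_0$. We get a continuous injection of $\PP^1(\R)$ into the circle of rays, which must be onto. So $\Lambda_I$ vanishes identically, and $I$ is neither short nor long. Moreover all level differentials have the form $(x+yf)^2\omega$, which proves the last assertion.
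\end{proof}

\begin{lemma}\label{one}
There is at most one $k$ such that $\{k\}$ is not short.
\end{lemma}

\begin{proof}
Suppose $\{k\}$ is not short and let $j\neq k$. The set $\{k\}^c$ is short or balanced; let $\omega$ be a differential showing this. In the first case $\omega$ also shows that $\{j\}$ is short. In the second case choose $l\neq j,k$. Since $\eta_{\{l\}}<0$ on all components but $C_l$, the differential $\omega-\varepsilon\eta_{\{l\}}$ shows that $\{j\}$ is short, for small $\varepsilon>0$.
\end{proof}

\section{Special type and separating morphisms}

Let $N(X)\subset W^1_{g-1}(X)(\R)$ be the open and closed subset of classes having odd degree on every component. By Lemma \ref{Phi} it is the set of separating pencils of degree $g-1$. Its half-canonical elements are exactly the $\vartheta_I$ with $I$ balanced, because a differential with divisor $2D$ does not change sign on any component and has total integral zero. We write $\mathbf 1=(1,\dots,1)$.

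\begin{theorem}\label{curves}
A separating $(M-2)$-curve $X$ of genus $g\geq4$ falls into exactly one of the following cases.
\begin{enumerate}
\item All sets $\{k\}$ are short. Then $X$ is not of special type, $\sepgon(X)=g-1$, the space $N(X)$ has dimension $g-4$ at each of its points, and $\Sep(X)=\N^{g-1}$.
\item Some $\{k\}$ is balanced. Then $C_k$ is the unique special component, $\sepgon(X)=g-1$, the space $N(X)$ is the single point $\vartheta_{\{k\}}$, and
\[
\Sep(X)=\{\mathbf 1\}\cup\{d\in\N^{g-1}:d_k\geq2\}.
\]
\item Some $\{k\}$ is long. Then $C_k$ is the unique special component, $\sepgon(X)=g$, and $\Sep(X)=\{d\in\N^{g-1}:d_k\geq2\}$.
\end{enumerate}
\end{theorem}

All three cases occur in each genus, by Proposition \ref{graphs} below. The proof of the theorem needs three propositions.

\begin{proposition}\label{special}
The component $C_k$ is special if and only if $\{k\}$ is not short.
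\end{proposition}

\begin{proof}
Suppose $f$ has degree $g$, has odd parity on all $C_i$ with $i\neq k$, and $f(C_k)\neq\PP^1(\R)$. By Riemann--Roch there is an effective real divisor $E$ with $E+F\sim K$ for the fibers $F$ of $f$. It has degree $s-1$ and odd degree on each $C_i$, $i\neq k$, so it consists of one point on each of these. Take $F$ over a real point outside $f(C_k)\cup f(E)$. A real differential with divisor $E+F$ has no zero on $C_k$ and has a simple zero on every other component. Hence $\{k\}$ is short.

Conversely let $\omega$ show that $\{k\}$ is short. Choose general points $P_i\in C_i$ $(i\neq k)$ with $\omega(P_i)>0$, and let $E$ be their sum. Then $|K-E|$ defines a morphism of degree $g$ with odd parity on these components. By Lemma \ref{hopf}, evaluation on $E$ is injective on $V_0$, hence bijective onto $\R^{s-1}$. Take $\eta\in V_0$ with $\eta(P_i)=-\omega(P_i)<0$. It is positive on some whole component, which can only be $C_k$. So $\divi(\omega+\eta)-E$ is a real fiber missing $C_k$, and $C_k$ is not special.
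\end{proof}

In view of Proposition \ref{special}, the next statement is \cite[Theorem 4.4]{Co2}. The map $\Phi$ gives a different proof.

\begin{proposition}\label{exists}
If all sets $\{k\}$ are short, then $N(X)\neq\emptyset$.
\end{proposition}

\begin{proof}
Suppose $\Phi$ has no zero. For $D\in\Pi$ take $\omega\neq0$ vanishing on $D$. Then $\Phi_\omega(D)=0$, and $d_D\Phi_\omega\neq0$ by \eqref{critical} and Lemma \ref{even}. Thus $\Phi/|\Phi|:\Pi\to S^1$ has no critical point, so it does not lift to $\R$. Consequently there is a $k$ such that it has non-zero degree on every circle obtained by moving $P_k$ only.

Let $\omega_1$ show that $\{k\}$ is short, and fix the other $P_i$ so that $\omega_1(P_i)>0$. Then $\Phi_{\omega_1}>0$ on the circle, so the degree is zero. This is a contradiction.
\end{proof}

\begin{proposition}\label{local}
Away from its half-canonical points, $N(X)$ is a manifold of dimension $g-4$. At $\vartheta_I$ it is locally homeomorphic to the zero cone, at its vertex, of a quadratic form on $\R^{g-3}$ of signature $(|I|-1,|I^c|-1)$.
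\end{proposition}

\begin{proof}
Let $\Phi(D)=0$ and let $\Pi'\subset\Pi$ be the slice through $D$ on which $P_s$ is fixed. Each pencil of $N(X)$ has exactly one divisor in $\Pi'$, so $N(X)$ is homeomorphic to the compact set $\Pi'\cap\Phi^{-1}(0)$. The differentials vanishing on $D$ form a plane in $V$, which maps isomorphically onto $V/V_0$.

If $2D\not\sim K$, then $d_D\Phi$ has rank $2$ by \eqref{critical}. Its kernel contains the tangent to the pencil $|D|$, which is transverse to $\Pi'$. So $\Phi|_{\Pi'}$ is a submersion at $D$, and its zero set has dimension $s-3=g-4$.

Now let $D\in\vartheta_I$, with $\omega$ as in Definition \ref{def}. Let $f$ be an increasing separating function with polar divisor $D$, and use $x_i=-1/f$ as coordinate at $P_i$. The set $\Phi^{-1}(0)$ does not depend on $\mu$, so we may assume $\mu=dx_i$ near $P_i$. Then $\pi_i(D)=1/s$ by the proof of Lemma \ref{relation}. Write $\omega=(a_ix_i^2+\cdots)dx_i$, where $a_i>0$ for $i\in I$ and $a_i<0$ otherwise. The differentials $f\omega$ and $f^2\omega$ belong to $V$, and $\Phi_{f^2\omega}(D)=0$ gives $\sum a_i=0$. The two components of $s\Phi$ are
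\[
s\Phi_{f\omega}=-\sum a_ix_i+O(|x|^2),\qquad s\Phi_\omega=\sum a_ix_i^2+O(|x|^3).
\]
In $\Pi'$ the first defines a submanifold with tangent space $\{x_s=0,\ \sum a_ix_i=0\}$. The vector $\mathbf 1$ is isotropic for the form $\sum a_ix_i^2$, and this tangent space maps isomorphically onto $\mathbf 1^\perp/\R\mathbf 1$. So the form is non-degenerate on it, of signature $(|I|-1,|I^c|-1)$. The Morse lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
The division into cases and the statements on special components follow from Proposition \ref{trichotomy}, Lemma \ref{one} and Proposition \ref{special}. The value of $\sepgon(X)$ can be read off from $\Sep(X)$.

\emph{Case (1).} Every balanced $I$ has $|I|,|I^c|\geq2$, so the forms in Proposition \ref{local} are indefinite. Hence $N(X)$ has dimension $g-4$ everywhere, and its points which are not half-canonical are dense. By Proposition \ref{exists} there is such a point $|D|$, and $\Phi$ is a submersion at $D$.

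Let $d\in\N^s$ and choose local coordinates $x_i$ at the $P_i$. In the definition of $\Phi$ replace the evaluation at $x_i$ by the average of the evaluations at $x_i+j\varepsilon$, $0\leq j<d_i$. The proof of Lemma \ref{Phi}(2) applies to these averages. It gives maps $\Phi^\varepsilon$ near $D$, depending smoothly on $\varepsilon$, with $\Phi^0=\Phi$. By the implicit function theorem $\Phi^\varepsilon$ has a zero for small $\varepsilon>0$. Lemma \ref{relation} gives $d\in\Sep(X)$.

\emph{Cases (2) and (3): restrictions.} Let $\omega$ show that $\{k\}^c$ is balanced, respectively short, and take $P\in C_k$ with $\omega(P)\geq0$. Suppose a separating morphism has degree $1$ on $C_k$, and let $F$ be its fiber through $P$. Then $\omega\geq0$ on $F$, so $\omega$ vanishes on $F$ by Lemma \ref{relation}. Since $F$ meets every component, this is impossible in case (3). In case (2) it forces $\divi\omega=2F$, that is, $F\in\vartheta_{\{k\}}$.

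\emph{Cases (2) and (3): existence.} It remains to realize all $d$ with $d_k\geq2$. Take general points $P_i\in C_i$ $(i\neq k)$ with sum $E$. Since $C_k$ is special, every real divisor of the base point free pencil $|K-E|$ meets $C_k$. By parity it has two points on $C_k$ and one on each other component. So the pencil is separating, and it realizes the smallest $d$ in question.

The other $d$ now follow from the point doubling theorem of \cite{MO}, of which we give a short proof in our setting. Take a real $F\in|K-E|$ disjoint from $E$, and $\omega\in V$ with divisor $E+F$. The vectors $e_Q$, $Q\in F$, span the hyperplane $\omega^\perp\subset V^*$, and $0$ lies in the relative interior of their convex hull. Replace any one $Q\in F$ by two nearby points $Q',Q''$, one on each side. Since $\omega$ changes sign at $Q$, the segment $[e_{Q'},e_{Q''}]$ crosses $\omega^\perp$ near $e_Q$. So $0$ is interior, in $V^*$, to the convex hull of the new $g+1$ vectors. This remains true after adding any further real points, and Lemma \ref{relation} applies.
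\end{proof}

\section{The shape of the two partitions}\label{shape}

We view $T_g$ as the Teichm\"uller space of the bordered surface $\Sigma$, a real analytic manifold of dimension $3g-3$. The marking numbers the components $C_i$ throughout $T_g$. Recall that $\Delta=\{m\in\R^s_{>0}:\sum m_i=1\}$.

\begin{theorem}\label{main}
For every $g\geq4$ there is a diffeomorphism $T_g\to\R^{2g-1}\times\Delta$, with second component $m$, such that
\begin{enumerate}
\item $C_k$ is special if and only if $m_k\geq\frac12$;
\item $\sepgon(X)=g$ if and only if $m_k>\frac12$ for some $k$.
\end{enumerate}
In particular $\overline{T_{g,ns}}=T_{g,g-1}$ and $\overline{T_{g,g}}=T_{g,s}$. The set $T_{g,ns}$ is diffeomorphic to $\R^{3g-3}$. The sets $T_{g,g}$ and $T_{g,s}\cap T_{g,g-1}$ are disjoint unions of $g-1$ copies of $\R^{3g-3}$ and of $\R^{3g-4}$ respectively.
\end{theorem}

We deduce this from a statement about all proper subsets $I$. Let $\Delta_I$ be the open face of $\overline\Delta$ formed by the vectors with support $I$. Each $m\in\Delta$ can be written uniquely as $\theta m'+(1-\theta)m''$ with $m'\in\Delta_I$, $m''\in\Delta_{I^c}$ and $\theta=\sum_{i\in I}m_i$. Thus
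\[
\R^{2g-1}\times\Delta=Q_I\times(0,1),\qquad Q_I=\R^{2g-1}\times\Delta_I\times\Delta_{I^c}\cong\R^{3g-4}.
\]

\begin{proposition}\label{graphs}
There is a diffeomorphism $T_g\cong\R^{2g-1}\times\Delta$ with the following property. For each proper $I$ there is a smooth function $\phi_I:Q_I\to(0,1)$ such that $I$ is short, balanced or long according as $\theta<\phi_I$, $\theta=\phi_I$ or $\theta>\phi_I$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
In the coordinates of Proposition \ref{graphs} put
\[
Y_k=\{m_k\geq\phi_{\{k\}}\},\quad Y_k^0=\{m_k\geq\tfrac12\},\quad Y_k'=\{m_k\geq\tfrac12(1+\phi_{\{k\}})\}.
\]
By Theorem \ref{curves}, $Y_k$ is the locus where $C_k$ is special, and $T_{g,g}$ is the union of the interiors of the $Y_k$. So it suffices to find a diffeomorphism of $T_g$ carrying each $Y_k$ onto $Y_k^0$. The closed sets $Y_k$ are pairwise disjoint by Lemma \ref{one}. The $Y_k^0$ are pairwise disjoint because $s\geq3$. Also $Y_k'\subset Y_k\cap Y_k^0$.

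Fix $k$, and replace $m_k\in(0,1)$ by an increasing coordinate $y\in\R$. Then $Y_k=\{y\geq\phi\}$ and $Y_k'=\{y\geq\phi'\}$ for smooth functions $\phi<\phi'$ on $Q_{\{k\}}$. A partition of unity gives a smooth $\delta>0$ on $Q_{\{k\}}$ such that $\{y\geq\phi-\delta\}$ misses the other $Y_j$. Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. The diffeomorphism
\[
y\mapsto y+(\phi'-\phi)\,\chi\big((y-\phi)/\delta\big)
\]
maps $Y_k$ onto $Y_k'$ and fixes the other $Y_j$ pointwise. Composing over $k$ gives a diffeomorphism $\rho$ with $\rho(Y_k)=Y_k'$ for all $k$. The same construction gives $\rho_0$ with $\rho_0(Y_k^0)=Y_k'$ for all $k$. Take $\rho_0^{-1}\rho$.

The remaining assertions follow because the corresponding pieces of $\Delta$ are convex.
\end{proof}

To prove Proposition \ref{graphs} we use the classical presentation of a surface of genus one as a torus with parallel slits (see \cite{Sh}), which we now recall.

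A non-zero $\alpha\in V_1$ changes sign on every $C_i$. Since $\deg K=2s$, it has two simple zeros on each $C_i$ and no others. A primitive $z$ of $\alpha$ is single valued near $C_i$, and it maps both arcs between the two zeros onto the same horizontal segment. Glue the two arcs by means of $z$. This turns $\Sigma$ into a closed surface of genus one on which $z$ is everywhere a local coordinate, that is, a flat torus.

Let $\gamma_1,\gamma_2$ be curves in $\Sigma$ with $\gamma_1\cdot\gamma_2=1$, fixed by the marking. We have just seen that $\int_{\gamma_1}\alpha\neq0$ for $\alpha\neq0$. As $\dim V_1=2$, exactly one $\alpha\in V_1$ has $\int_{\gamma_1}\alpha=1$. For this $\alpha$ the surface $\Sigma$ is the torus $\C/(\Z+\tau\Z)$ cut along slits $\sigma_i=z_i+[-\ell_i,\ell_i]$, and $\alpha=dz$.

Let $\mathcal B\cong\R^{2s}$ be the Teichm\"uller space of tori with $s$ marked points. The torus with the points $z_i$ inherits a marking and defines $\beta\in\mathcal B$. Let $\mathcal U\subset\mathcal B\times\R_{>0}^s$ be the open set of those $(\beta,\ell)$ for which the slits are embedded and disjoint. On $\mathcal U$ all $\ell_i<\frac12$, and shortening slits does not leave $\mathcal U$. We have obtained a map $T_g\to\mathcal U$, and cutting and doubling gives its inverse.

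Both maps are real analytic. In one direction, $\tau$ and the relative positions of the tips of the slits are integrals of $\alpha$ along cycles or between its simple zeros. In the other, $X$ is covered by the charts $z$, their reflections, and charts $u$ at the tips given by
\begin{equation}\label{tip}
u^2=\ell_i\mp(z-z_i),\qquad \operatorname{Im}u\geq0\text{ on }\Sigma,
\end{equation}
and the transition functions are analytic in $(\beta,\ell)$. From now on we identify $T_g$ with $\mathcal U$. The spaces $V$ form an analytic vector bundle over $T_g$. In particular being short and being long are open conditions.

The next lemma rests on a variational formula of Rauch type. It is a signed version of Nagaraj's description of the tangent spaces to loci of vanishing theta-nulls \cite{Na}.

\begin{lemma}\label{crossing}
Let $I$ be balanced at $t_0\in T_g$. There is an analytic function $\lambda$ near $t_0$ such that $I$ is short, balanced or long according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. At $t_0$ it satisfies
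\[
\partial\lambda/\partial\ell_k<0\quad(k\in I),\qquad\partial\lambda/\partial\ell_k>0\quad(k\notin I).
\]
\end{lemma}

\begin{proof}
Choose $D=\sum P_i\in\vartheta_I$ containing no tip, and $\omega$ as in Definition \ref{def}. Let $x_i=\pm(z-z_i)+\text{const}$ be the positively oriented coordinate centered at $P_i$. The same formula defines a real coordinate on the nearby curves $X_t$.

A real holomorphic differential on $X_t$ close to $\omega$ has the form $w_i(x_i)dx_i$, where $w_i$ has a unique critical point near $0$. It is a non-degenerate minimum for $i\in I$ and a non-degenerate maximum otherwise. The critical value is an analytic function of the differential, and its first variation at $\omega$ is that of $w_i(0)$. Extend $\omega$ and a basis of $V_0$ to analytic local sections. By Lemma \ref{Phi}(1) and the implicit function theorem there is an analytic family $\omega_t$, with $\omega_{t_0}=\omega$, whose $s$ critical values all equal one number $\lambda(t)$.

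Away from the $P_i$ the differential $\omega_t$ has the sign of $\omega$. So $\omega_t$ shows that $I$ is short if $\lambda(t)>0$ and balanced if $\lambda(t)=0$. If $\lambda(t)<0$, then $-\omega_t$ shows that $I^c$ is short.

Now vary $\ell_k$ only, and let $\dot\omega$ be the derivative of $\omega_t$ at $t_0$, taken with $z$ fixed. Except at the two tips of $\sigma_k$, it is holomorphic on $\Sigma$ and real along the boundary. At such a tip write $\omega_t=dH_t(u)$ with $H_t$ holomorphic, and put $H=H_{t_0}$. By \eqref{tip} we have $\partial u/\partial\ell_k=1/(2u)$, so
\[
\dot\omega=d\Big(\frac{H'(u)}{2u}+\text{holomorphic}\Big)=\Big(-\frac{H'(0)}{2u^2}+\text{holomorphic}\Big)du .
\]
By reflection $\dot\omega$ is a meromorphic differential on $X$ with no other poles.

Let $f$ be an increasing separating function with polar divisor $D$ and principal parts $-\pi_i/x_i$, $\pi_i>0$. At each $P_i$ the function $\dot\omega/dx_i$ has the value $\partial\lambda/\partial\ell_k$. The residue theorem for $f\dot\omega$ gives
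\[
\Big(\sum_i\pi_i\Big)\frac{\partial\lambda}{\partial\ell_k}=-\frac12\sum_{\text{tips of }\sigma_k}\frac{\omega}{du}(0)\,\frac{df}{du}(0).
\]
The coordinate $u$ is positively oriented on $C_k$. So $df/du>0$ at the tips, while $\omega/du$ is positive there for $k\in I$ and negative for $k\notin I$.
\end{proof}

\begin{lemma}\label{small}
Let $(\beta,\ell)\in\mathcal U$ and let $I$ be proper. If $\beta$ and the $\ell_j$ with $j\notin I$ are kept fixed and all $\ell_i$ with $i\in I$ are made small enough, then $I$ is short.
\end{lemma}

\begin{proof}
Choose $r>0$ smaller than all the original $\ell_i$, such that the closed discs $U_i$ of radius $r$ about the $z_i$ are embedded and disjoint, and $U_i$ meets no slit but $\sigma_i$. Assume now $\ell_i\leq r/2$ for $i\in I$. Let $h$ be harmonic, equal to $1$ on $C_I$ and to $0$ on $C_{I^c}$. We claim that $\omega=\alpha+\frac r4\eta_I$ eventually shows that $I$ is short. On the boundary, away from the tips,
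\[
\omega=\big(\pm1+\tfrac r4\,\partial_nh\big)|dz|,
\]
with opposite signs on the two sides of a slit.

Let $j\notin I$. On each half of $U_j$ the function $h$ is bounded by $1$ and vanishes on the diameter. Reflection and the gradient estimate for harmonic functions give $|\partial_nh|\leq2/r$ at the center. So $\omega>0$ at one of the two points of $C_j$ over $z_j$.

Let $i\in I$. Compare $h$ with the corresponding function for which all $\ell_i$, $i\in I$, equal $r/2$. The maximum principle gives $1-h\geq c$ on $\partial U_i$, with $c>0$ independent of these lengths. Put $\zeta=z-z_i$ and consider the Green function of the slit,
\[
G=\log\Big|\big(\zeta+\sqrt{\zeta^2-\ell_i^2}\big)/\ell_i\Big| .
\]
It vanishes on $\sigma_i$, its gradient there has length at least $1/\ell_i$, and $G\leq\log(3r/\ell_i)$ on $\partial U_i$. Hence $1-h\geq cG/\log(3r/\ell_i)$ on $U_i$, and
\[
\partial_nh\geq\frac{c}{\ell_i\log(3r/\ell_i)}\quad\text{on both sides of }\sigma_i .
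\]
This exceeds $4/r$ when $\ell_i$ is small. At the tips $\alpha=0$ and $\eta_I>0$. So $\omega>0$ on all of $C_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graphs}]
On $\mathcal U$ define
\[
\psi(\beta,\ell)=\sum_{i,j=1}^s\ \sum_{w\in\Z+\tau\Z}\ \int_{-\ell_i}^{\ell_i}\int_{-\ell_j}^{\ell_j}\frac{dy\,dx}{|z_i+x-z_j-y-w|^4},
\]
where the terms with $i=j$ and $w=0$ are omitted. The series converges locally uniformly with all its derivatives, and $\partial\psi/\partial\ell_i>0$ for all $i$.

For fixed $\beta$ and $m\in\Delta$, the numbers $r$ with $(\beta,rm)\in\mathcal U$ form a bounded interval $(0,r_1)$. As $r\to0$ we have $\psi\to0$. At $r=r_1$ two distinct lifts of slits to $\C$ have a common end point, so $\psi\to\infty$ as $r\to r_1$. Therefore
\[
(\beta,\ell)\mapsto\Big(\beta,\ \log\psi,\ \ell\big/\textstyle\sum\ell_i\Big)
\]
is a diffeomorphism of $\mathcal U$ onto $\mathcal B\times\R\times\Delta\cong\R^{2g-1}\times\Delta$. We show that it has the required property.

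Fix $I$. Call a smooth path in $\mathcal U$ \emph{rising} if $\beta$ is constant, $\dot\ell\neq0$, $\dot\ell_i\geq0$ for $i\in I$, and $\dot\ell_j\leq0$ for $j\notin I$. By Lemma \ref{crossing} a rising path meets the locus where $I$ is balanced transversally, with $I$ short just before and long just after. Since being short and being long are disjoint open conditions, it meets this locus at most once. Moreover, if $I$ is short at a point of the path, it is short at all earlier points.

Fix a point of $Q_I$ and let $\theta$ run through $(0,1)$. Then
\[
\ell=a(\theta)m'+b(\theta)m'',\qquad a/b=\theta/(1-\theta),
\]
and $\beta$ and $\psi$ are constant. Since $a/b$ has positive derivative and all $\partial\psi/\partial\ell_i>0$, we get $\dot a>0>\dot b$. So this path is rising.

As $b<s/2$, we have $a(\theta)\to0$ for $\theta\to0$. By Lemma \ref{small}, $I$ is short at $a(\theta)m'+b(\frac12)m''$ when $\theta$ is small. This point is reached from $a(\theta)m'+b(\theta)m''$ by a rising path, on which only $b$ decreases. Hence $I$ is short for small $\theta$. The same argument for $I^c$ shows that $I$ is long for $\theta$ near $1$. So $I$ is balanced for exactly one value $\theta=\phi_I$, and $\phi_I$ is smooth by transversality.
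\end{proof}

The proposition also locates the half-canonical separating pencils on curves which are not of special type.

\begin{corollary}
The curves in $T_g$ having a half-canonical separating pencil form a union of exactly $2^{g-2}-1$ closed smooth analytic hypersurfaces $W_I=W_{I^c}$. Each is diffeomorphic to $\R^{3g-4}$, and any two are transverse.
\end{corollary}

\begin{proof}
Let $W_I$ be the locus where $I$ is balanced. It is the graph of $\phi_I$, and it is analytic by Lemma \ref{crossing}. For $J\neq I,I^c$ the signs in that lemma show that the conormals of $W_I$ and $W_J$ at a common point are not proportional.
\end{proof}

\section{Pencils of degree $g$ on arbitrary separating curves}

We return to the Problem, now without any assumption on $s$.

\begin{theorem}\label{alltypes}
Let $X$ be a non-hyperelliptic separating real curve of genus $g\geq3$, and let $S\subset\{1,\dots,s\}$ with $|S|\equiv g\pmod2$. The Problem with $k=g$ has a negative answer exactly in the following two cases:
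\begin{enumerate}
\item $X$ is an $M$-curve and $|S|=g$;
\item $X$ is an $(M-2)$-curve and $S^c=\{j\}$ with $C_j$ special.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $g=2p+s-1$, the number $n=|S^c|$ is odd. We first show that the answer is positive if some $\omega\in V$ has the following property:
\begin{itemize}
\item[$(*)$] $\omega$ changes sign on each $C_i$, $i\in S$, and has at most $g-2-|S|=2p+n-3$ zeros on $C_{S^c}$, counted with multiplicity.
\end{itemize}
This property is open, so we may take $\omega$ general. On each $C_i$, $i\in S$, set aside two zeros and select one of them. At least $g-|S|$ other zeros lie outside $C_{S^c}$. They can be grouped into pairs, each of which is conjugate or lies on one component. Add $(g-|S|)/2$ such pairs to the selected zeros. We get a real divisor $F$ of degree $g$ which misses $C_{S^c}$ and has odd degree on each $C_i$, $i\in S$. On the canonical curve $F$ lies in a hyperplane, and any $g-1$ of its points are independent. So $|F|$ is a base point free pencil, and it gives the required morphism.

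\emph{The case $n\geq3$.} Give the $c_j$, $j\notin S$, the values $0$ and $1$, using both. There are unique $c_i$, $i\in S$, such that $\int_{C_i}\eta_c=0$ for all $i\in S$. Indeed, a non-zero solution of the homogeneous system would attain its maximum or its minimum on $S$, contradicting Lemma \ref{hopf}. For the same reason the extreme values of $c$ are $0$ and $1$. So $\eta_c$ has no zero on $C_{S^c}$, and it satisfies $(*)$.

\emph{The case $n=1$, $p\geq2$.} Inside $\Sigma$ choose simple closed curves $\gamma_1,\gamma_2$ meeting transversally in one point, and a divisor $R$ of $p-2$ distinct points off these curves. The spaces $H^0(K|_{P+Q})$ form a vector bundle on $X(\C)^2$. It is an extension of $\mathrm{pr}_1^*K$ by $\mathrm{pr}_2^*K(-\delta)$, where $\delta$ is the diagonal. On the torus $\gamma_1\times\gamma_2$ the bundles $\mathrm{pr}_i^*K$ are topologically trivial, and $\delta$ meets this torus transversally in one point. So the complex bundle of rank $p$ on $\gamma_1\times\gamma_2$ with fibers $H^0(K|_{P+Q+R})$ has first Chern number $\pm1$. Its second Stiefel--Whitney class is then non-zero, and it is non-trivial as a real bundle.

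Since $\dim V_1=2p$, the evaluation map $V_1\to H^0(K|_{P+Q+R})$ cannot be injective for all $(P,Q)$. Hence some non-zero $\omega\in V_1$ has at least $p$ zeros inside $\Sigma$, and as many in the other half. It changes sign on every component. So it has at most $2g-2-2p-2(s-1)=2p-2$ zeros on $C_{S^c}$, and it satisfies $(*)$.

\emph{The case $n=1$, $p\leq1$.} For $p=1$ the assertion is the definition of a special component. For $p=0$ we have $|S|=g$. If $F$ were a real fiber of a solution, $|K-F|$ would contain an effective real divisor of degree $g-2$ with odd degree on $g$ components, which is impossible.
\end{proof}

\begin{remark}
The space $N(X)$ has the same dimension and the same kind of singularities as a space of planar $(g-1)$-gons with given side lengths \cite{KM}, the pencils $\vartheta_I$ playing the role of the polygons contained in a line. We do not know whether $N(X)$ is always homeomorphic to such a space. Nor do we claim that one diffeomorphism makes all the hypersurfaces $W_I$ linear. Theorem \ref{main} does so for the $g-1$ hypersurfaces $W_{\{k\}}$, which are the ones that govern special type and separating gonality.
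\end{remark}

\end{document}
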